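\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\floor}[2]{\left\lfloor\frac{#1}{#2}\right\rfloor}

\begin{document}

\title[Power sums and periodicity in subgroup numbers]{Power sums and periodicity in the number of subgroups of index $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s_n$ be the number of subgroups of index $n$ in a finitely generated group. If the group is residually $p$ and has infinitely many ends, we find $p$-adic units $\alpha_1,\dots,\alpha_d$ such that the exponent of $p$ in $s_n+\alpha_1^n+\dots+\alpha_d^n$ grows at least linearly in $n$. We show that $s_n$ is ultimately periodic modulo every power of $p$ whenever the group has a splitting over a finite subgroup which is visible in its finite $p$-quotients. For every free product of finite groups we determine all moduli for which $s_n$ is ultimately periodic.
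\end{abstract}

\maketitle

\section{Introduction}
Congruences for the number of permutation representations of a group, and for the number of its subgroups of given index, have a long history; see \cite{CM,CHM,GN92,GN94,KKM,KK,KM15,KM16,Mu,Oc,Sto}. This paper concerns the number of subgroups modulo arbitrary powers of a prime.

Let $p$ be a prime, $\ord_p$ the $p$-adic valuation, and $C_m$ the cyclic group of order $m$. For a finitely generated group $\Gamma$, let $h_n(\Gamma)$ be the number of actions of $\Gamma$ on $\{1,\dots,n\}$ and $s_n(\Gamma)$ the number of subgroups of index $n$. The series
\begin{equation}\label{eq:HS}
H(z)=\sum_{n\ge0}\frac{h_n(\Gamma)}{n!}z^n\quad\text{and}\quad S(z)=\sum_{n\ge1}s_n(\Gamma)z^n\quad\text{satisfy}\quad S=\frac{zH'}{H};
\end{equation}
see \cite{Dey,KM15}. A sequence is \emph{ultimately periodic} if it becomes periodic when finitely many terms are dropped.

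In 1951, Chowla, Herstein and Moore \cite{CHM} proved the case $p=2$ of the bound
\begin{equation}\label{eq:GN}
\ord_p(h_n(C_p))\ge\floor np-\floor n{p^2},
\end{equation}
which Grady and Newman \cite{GN94} proved for all $p$. Ochiai \cite{Oc} computed the valuation exactly for small $p$; in particular $\ord_2(h_n(C_2))=n/4+O(1)$. Kim and Kim \cite{KK} gave combinatorial proofs of \eqref{eq:GN} and of the exact formula for $p=2$, by handling $p$ letters at a time.

Grady and Newman used \eqref{eq:GN} to study the periodicity of $s_n(\Gamma)$. If $\Gamma$ has enough free factors $C_p$, then the coefficients of $H$ tend to zero $p$-adically, and $s_n(\Gamma)$ is ultimately periodic modulo $p$ by \eqref{eq:HS}. Krattenthaler and M\"uller \cite{KM15} gave sufficient conditions of this kind for free products of finite abelian $p$-groups. Further results modulo $p$ are due to M\"uller \cite{Mu} for certain free products, and to Cameron and M\"uller \cite{CM} for graphs of finite $p$-groups. Periodicity can fail: Stothers \cite{Sto} showed that $s_n(C_2*C_3)$ is odd exactly when $n$ is $2^j-3$ or $2^{j+1}-6$ with $j\ge2$. For the number of \emph{free} subgroups of a virtually free group the periodic cases are classified in \cite{KM16}. We know of no such classification for $s_n(\Gamma)$, even for free products of finite groups. Note that the coefficients of $H$ need not be small. For $\Gamma=C_2*C_2*C_2$ we have $\ord_2(h_n(\Gamma)/n!)=-n/4+O(\log n)$.

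We replace bounds on $h_n(\Gamma)$ by a condition on the structure of $\Gamma$. A \emph{$p$-splitting} of $\Gamma$ is a decomposition of one of the following forms, where $C$ is finite and $A$, $B$ are arbitrary finitely generated groups:
\begin{itemize}
\item an HNN extension $\Gamma=A*_C$;
\item an amalgam $\Gamma=A*_CB$ in which each of $A$ and $B$ has a homomorphism onto $\Z/p$ that vanishes on $C$.
\end{itemize}
Every finitely generated residually $p$ group with more than one end has a $p$-splitting. So does every finitely generated virtually free group whose pro-$p$ completion $\Gamma_p$ is infinite.

We prove that if $\Gamma$ has a $p$-splitting, then $s_n(\Gamma)$ is ultimately periodic modulo every power of $p$ (Theorem~\ref{thm:per}). Our main result, Theorem~\ref{thm:main}, is that, unless $\Gamma_p$ is virtually procyclic, there are units $\alpha_1,\dots,\alpha_d$ algebraic over $\Q_p$ and a constant $c>0$ with
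\begin{equation}\label{eq:main}
\ord_p\big(s_n(\Gamma)+\alpha_1^n+\dots+\alpha_d^n\big)\ge cn\qquad\text{for all large $n$.}
\end{equation}
Thus $S$ continues meromorphically to a $p$-adic disc of radius greater than $1$, even when $H$ has radius of convergence less than $1$. We also prove a converse (Theorem~\ref{thm:class}). Let $\Gamma$ be a free product of at least two nontrivial finite groups, other than $C_2*C_2$. Then $s_n(\Gamma)$ is ultimately periodic modulo $m$ if and only if $\Gamma_p$ is infinite for every prime $p$ dividing $m$.

In Section~\ref{sec:sum} we express $S$ as a weighted sum of actions of $A$ and $B$. In Section~\ref{sec:sym} we find cancellations in this sum, extending the idea of \cite{KK}. Periodicity is proved in Section~\ref{sec:per} and \eqref{eq:main} in Section~\ref{sec:main}. Section~\ref{sec:vf} contains the converse, together with a version for all virtually free groups. The smallest periods are found in Section~\ref{sec:period}.

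\section{A weighted sum of actions}\label{sec:sum}
In Sections~\ref{sec:sum}--\ref{sec:main} we fix a $p$-splitting of $\Gamma$. Put $\nu=1$ for an HNN extension and $\nu=2$ for an amalgam.

A \emph{block} is a finite transitive $A$-set or, for an amalgam, a finite transitive $B$-set. There are finitely many blocks of each size up to isomorphism. A finite disjoint union $X$ of blocks gives two $C$-sets $X^+$ and $X^-$. For an HNN extension they are the restrictions of $X$ along the two embeddings of $C$ in $A$. For an amalgam, $X^+$ is the union of the $A$-blocks and $X^-$ is the union of the $B$-blocks. In both cases a $\Gamma$-set of size $n$ amounts to a union $X$ of size $\nu n$ together with an isomorphism of $C$-sets $X^+\to X^-$.

The $C$-orbits in $X^+$ and in $X^-$ are the \emph{ports} of $X$. The \emph{type} $t$ of a port consists of its sign and its isomorphism class, represented by a transitive $C$-set $O_t$. There are finitely many types. Let $\bar t$ be the type $t$ with the sign reversed, and let $c_t=|\Aut O_t|$. We take a variable $x_t$ for each type and write $\partial_t=\partial/\partial x_t$. The degree of a monomial $x^a=\prod x_t^{a_t}$ is $|a|$. Let $x^X$ be the product of the variables of all ports of $X$.

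Let $\Lambda=\Z[x][[w]]$ be the ring of power series in $w$ whose coefficients are integer polynomials in the $x_t$. Let $\Lambda_1$ be the subring of those series for which there is a constant $\kappa$ such that $m\le\kappa(|a|+1)$ whenever $w^mx^a$ occurs. It is stable under the operators $\partial_t^i/i!$, and in its elements the coefficient of each $x^a$ is a polynomial in $w$.

Define, in $\Q[x][[w]]$,
$$\Psi=\sum_X\frac{w^{|X|}x^X}{|\Aut X|}=\exp\Big(\sum_U\frac{w^{|U|}x^U}{|\Aut U|}\Big),$$
where $X$ runs over the unions of blocks and $U$ over the blocks, up to isomorphism. Put
$$P_t=c_t\partial_{\bar t}\log\Psi,\qquad E_t=c_t\partial_{\bar t}+P_t,\qquad P_0=\sum_{U\text{ an $A$-block}}\frac{|U|}{|\Aut U|}w^{|U|}x^U,$$
where $P_t$ acts by multiplication in $E_t$. The group $\Aut U$ acts freely on $U$, and a block with $j$ ports has at most $j|C|$ points. Hence $P_0$ and $w\frac{\partial}{\partial w}\log\Psi$ lie in $\Lambda_1$.

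\begin{lem}\label{lem:E}
For $j\ge1$ we have
$$E_t^j1=\sum_{(X,\iota)}w^{|X|}\,x^X/x_{\bar t}^{\,j}\ \in w\Lambda_1.$$
The sum is over the isomorphism classes of pairs in which $X$ is a union of blocks, $\iota$ maps $j$ numbered copies of $O_t$ isomorphically onto $j$ distinct ports of type $\bar t$, and every block of $X$ contains one of these ports.
\end{lem}
\begin{proof}
The operator $c_t\partial_{\bar t}$ chooses a port of type $\bar t$ and an isomorphism from $O_t$ onto it. For a block $U$, the group $\Aut U$ acts freely on these choices. This proves the case $j=1$. In general a pair $(X,\iota)$ has no nontrivial automorphism. One more copy of $O_t$ is sent either to an unused port of $X$, which is counted by $c_t\partial_{\bar t}$, or to a new block, which is counted by $P_t$. The lemma follows by induction.
\end{proof}

Let $\br{x^a}$ be the product of $c_t^{a_t}a_t!$ over the positive types $t$ if $a_t=a_{\bar t}$ for all $t$, and let $\br{x^a}=0$ otherwise. Thus $\br{x^X}$ is the number of isomorphisms $X^+\to X^-$. Extend the bracket linearly, coefficient by coefficient, to a map $\Q[x][[w]]\to\Q[[w]]$, and set
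$$L(h)=\br{\Psi h}/\br{\Psi}.$$
The bracket is a formal Gaussian integral, and \eqref{eq:parts} below is the integration by parts familiar from the enumeration of maps; see \cite{LZ}.

\begin{lem}\label{lem:L}
We have $\br\Psi=H(w^\nu)$, $L(P_0)=S(w^\nu)$, $L(\Lambda)\subset\Z[[w]]$, and
\begin{equation}\label{eq:parts}
L(x_th)=L(E_th)\qquad(h\in\Lambda).
\end{equation}
\end{lem}
\begin{proof}
The orbits of $\Aut X$ on the isomorphisms $X^+\to X^-$ are the classes of $\Gamma$-sets $Z$ arising from $X$, and the stabilizers are the groups $\Aut Z$. Hence
\begin{equation}\label{eq:Z}
\br\Psi=\sum_Z\frac{w^{\nu|Z|}}{|\Aut Z|},\qquad\br{\Psi P_0}=\sum_Z\frac{|Z|\,w^{\nu|Z|}}{|\Aut Z|}.
\end{equation}
With \eqref{eq:HS} this gives the first two claims. The identity $\br{x_th}=\br{c_t\partial_{\bar t}h}$ is clear for monomials, and applying it to $\Psi h$ gives \eqref{eq:parts}. Since $L(1)=1$ and $P_t\in w\Lambda$, equation \eqref{eq:parts} shows that the coefficient of $w^m$ in $L(x^a)$ is an integer, by induction on $m$ and then on $|a|$.
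\end{proof}

\section{Ports with a symmetry of order $p$}\label{sec:sym}
Call a finite $C$-set \emph{wild} if it has an automorphism of order $p$, and \emph{tame} otherwise. Likewise, call $x^a$ wild if $p$ divides $\prod_tc_t^{a_t}a_t!$, and tame otherwise. Thus $x^X$ is tame exactly when $X^+$ and $X^-$ are tame. There are only finitely many tame monomials. We give one rule for evaluating $L$ on wild monomials and another for tame ones.

Let $\T$ be the Bass--Serre tree of the splitting \cite{Se}. Write $\Gamma_v$ and $\Gamma_e$ for the stabilizers of a vertex $v$ and of an oriented edge $e$, and $\bar e$ for the reverse of $e$. The oriented edges form two $\Gamma$-orbits, one for each sign. So the types are the $\Gamma$-orbits $[e,M]$ of pairs with $M\le\Gamma_e$, where $O_t=\Gamma_e/M$, and the bar reverses $e$. The ports of a block $\Gamma_v/K$ correspond to the $K$-orbits of edges leaving $v$. The port corresponding to $e$ has type $[e,K\cap\Gamma_e]$.

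A \emph{symmetric type} is a $\Gamma$-orbit $\xi=[e,M,\chi]$ of triples with $M\le\Gamma_e$ and $\chi\in\Hom(M,\Z/p)$. Let $\Omega_\xi$ be the set of cosets of the graph of $\chi$ in $\Gamma_e\times\Z/p$. As a $\Gamma_e$-set it is $p$ copies of $\Gamma_e/M$ if $\chi=0$, and $\Gamma_e/\ker\chi$ otherwise. Accordingly we put
$$y_\xi=x_{[e,M]}^{\,p}\quad\text{if }\chi=0,\qquad y_\xi=x_{[e,\ker\chi]}\quad\text{if }\chi\ne0.$$
The variables $x_t$ arising in the second case are those with $p\mid c_t$. Hence a monomial is wild if and only if it is divisible by some $y_\xi$.

Take new variables $Y_\xi$. For $\xi=[e,M,\chi]$, where $e$ ends at $v$, define
\begin{equation}\label{eq:F}
F_\xi(Y)=\sum_{(K,\chi')}w^{p[\Gamma_v:K]}\prod_{e'}Y_{[e',\,K\cap\Gamma_{e'},\,\chi'|_{K\cap\Gamma_{e'}}]}.
\end{equation}
Here $K$ runs over the subgroups of finite index in $\Gamma_v$ which satisfy $K\cap\Gamma_e=M$ and have at least two orbits on the edges leaving $v$, and $\chi'\in\Hom(K,\Z/p)$ runs over the extensions of $\chi$. The edges $e'$ represent these orbits, except the orbit of $\bar e$. Every term $w^mY^b$ of $F_\xi$ satisfies
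\begin{equation}\label{eq:Fdeg}
1\le m\le2p|C|\,|b|.
\end{equation}

\begin{example}
Let $\Gamma=C_p*C_p$. There are two types, and $P_t=w+w^px_{\bar t}^{\,p-1}$. Each $F_\xi$ is a single term $w^{p^2}Y_\eta^{p-1}$. The term of $E_t^p1$ free of $x$ is $(1+(p-1)!)w^p$, which vanishes modulo $p$. The next lemma shows that only the term coming from $p$ parallel $p$-cycles survives. These are the two ingredients of the proof of \eqref{eq:GN} in \cite{KK}.
\end{example}

\begin{lem}\label{lem:wild}
Write $y_\xi=x_t^j$ with $j\in\{1,p\}$. Then $E_t^j1\equiv F_\xi(y)\pmod p$. Moreover, there is an operator $\D_\xi=\sum_{i=0}^pq_i\,\partial_{\bar t}^{\,i}/i!$ with $q_i\in\Lambda_1$ such that
$$L\big((y_\xi-F_\xi(y))h\big)=p\,L(\D_\xi h)\qquad(h\in\Lambda).$$
\end{lem}
\begin{proof}
Let $\xi=[e,M,\chi]$, where $e$ ends at $v$. In Lemma~\ref{lem:E} we may regard $X$ as a $\Gamma_v$-set and identify the $j$ copies of $O_t$ with $\Omega_\xi$. Then $\Z/p$ acts on the classes $(X,\iota)$ through its action on $\Omega_\xi$, preserving weights. Modulo $p$ only the fixed classes count.

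A class is fixed if and only if the action of $\Z/p$ on the image of $\iota$ extends to an action on $X$ by automorphisms. The extension is unique, since the image meets every block. Then $X$ is a transitive $(\Gamma_v\times\Z/p)$-set. The class is determined by the stabilizer of the image of the base point of $\Omega_\xi$. This stabilizer can be any subgroup of finite index which meets $\Gamma_e\times\Z/p$ in the graph of $\chi$. In other words, it is the graph of a homomorphism $\chi':K\to\Z/p$, where $K\cap\Gamma_e=M$ and $\chi'|_M=\chi$. We have $|X|=p[\Gamma_v:K]$. The remaining ports fall into sets $\Omega_\eta$, one for each edge $e'$ in \eqref{eq:F}. So the weight is the corresponding term of $F_\xi(y)$.

It remains to discard the subgroups $K$ which are transitive on the edges leaving $v$. They occur only for an amalgam, and satisfy $\Gamma_v=K\Gamma_e$. Let $\varepsilon:\Gamma_v\to\Z/p$ be onto and zero on $\Gamma_e$. Then $\varepsilon|_K\ne0$ and $\varepsilon|_M=0$. Adding multiples of $\varepsilon|_K$ divides the possible $\chi'$ into sets of size $p$. This proves the congruence.

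Since $t\ne\bar t$, multiplication by $x_t$ commutes with $E_t$. So \eqref{eq:parts} gives $L(y_\xi h)=L(E_t^jh)$. By the Leibniz rule,
$$E_t^jh=(E_t^j1)\,h+\sum_{i=1}^j\frac{j!\,c_t^i}{(j-i)!}\,(E_t^{j-i}1)\,\frac{\partial_{\bar t}^{\,i}h}{i!}.$$
Each numerical factor in the sum is a multiple of $jc_t$, hence of $p$. The second claim follows.
\end{proof}

The twisting argument in the next lemma is known from proofs of theorems of Frobenius type; compare \cite{BKV}.

\begin{lem}\label{lem:twist}
Suppose that the splitting is an amalgam, and let $W$ be a wild $C$-set. Then the number of actions of $A$ on $W$ extending the action of $C$ is divisible by $p$. The same holds for $B$.
\end{lem}
\begin{proof}
Let $\tau\in\Aut W$ have order $p$. Conjugation by $\tau$ permutes the extensions, so modulo $p$ we may count only those commuting with $\tau$. Let $\varepsilon:A\to\Z/p$ be onto and zero on $C$. Replacing an action $\rho$ by $a\mapsto\rho(a)\tau^{\varepsilon(a)}$ permutes these extensions in orbits of size $p$.
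\end{proof}

Define
\begin{equation}\label{eq:f}
f(z)=\sum_Z\frac{z^{|Z|}}{|\Aut Z|},
\end{equation}
where $Z$ runs over the classes of finite $\Gamma$-sets which are tame as $C$-sets. This is a polynomial with $p$-integral coefficients and constant term $1$. If $C=1$, then $f(z)=\sum_{n<p}h_n(\Gamma)z^n/n!$.

\begin{lem}\label{lem:tame}
There is $g\in\Z[x,w]$ with the following property. For each $h\in\Lambda_1$ there are $r\in\Z[w]$ and $h'\in\Lambda_1$ such that
$$L(h)=rL(g)+L(h')$$
and every term of $h'$ is wild or has coefficient divisible by $p$. With $z=w^\nu$, we can take $r\equiv f(z)$ for $h=1$ and $r\equiv zf'(z)$ for $h=P_0$, modulo $p$.
\end{lem}
\begin{proof}
Let $\A$ be the quotient of $\F_p[x,w]$ by the wild monomials. There is a natural ring homomorphism $\Lambda_1\to\A$. If $x^a$ is wild and $x^a/x_{\bar t}$ is tame, then $p\mid c_ta_{\bar t}$. Hence $c_t\partial_{\bar t}$ induces a derivation of $\A$. The bracket induces a map $\A\to\F_p[w]$. The tame part of $\Psi$ is $p$-integral, because $\Aut X$ embeds in $\Aut X^+\times\Aut X^-$. Let $\psi$ be its image in $\A$. It is a unit, since $\psi-1$ lies in the nilpotent ideal generated by the $x_t$.

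We claim that $c_t\partial_{\bar t}\psi=P_t\psi$. Over $\Q$ we have $c_t\partial_{\bar t}\Psi=P_t\Psi$, and the tame part of $P_t\Psi$ depends only on the tame part of $\Psi$. So it suffices to prove the following: if $x^a$ is wild, $x^a/x_{\bar t}$ is tame, and $\gamma$ is the coefficient of $x^a$ in $\Psi$, then $c_ta_{\bar t}\gamma\equiv0\pmod p$.

The monomial $x^a$ describes a wild $C$-set $W$, with the sign of $\bar t$, and a tame $C$-set $W'$ of the other sign. Up to a $p$-adic unit, $c_ta_{\bar t}$ equals $|\Aut W|$. For an HNN extension $\gamma$ is $p$-integral, since $\Aut X$ embeds in $\Aut W'$ whenever $x^X=x^a$. For an amalgam,
$$\gamma=\frac{n(W)\,n(W')}{|\Aut W|\,|\Aut W'|}\,w^{|W|+|W'|},$$
where $n(\cdot)$ counts the extensions of the $C$-action to the appropriate factor. Here $p\mid n(W)$ by Lemma~\ref{lem:twist}. The claim follows in both cases.

By induction on the degree, any element of $\A$ is the sum of an element of $\F_p[w]$ and of elements $(x_t-c_t\partial_{\bar t})h_t$. The bracket vanishes on the latter. Apply this to $\psi h$ and divide by $\psi$. By the claim we get, in $\A$,
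$$h=\br{\psi h}\,\psi^{-1}+\sum_t(x_t-E_t)(\psi^{-1}h_t).$$
Lift $\psi^{-1}$ to $g$, lift $\br{\psi h}$ to $r$, and lift the $\psi^{-1}h_t$ to polynomials. The two sides then differ by an element $h'$ of the kernel of $\Lambda_1\to\A$, and \eqref{eq:parts} gives the formula. Finally, $\br\psi$ and $\br{\psi P_0}$ are obtained by keeping only the tame $Z$ in \eqref{eq:Z}.
\end{proof}

\section{Periodicity modulo $p^k$}\label{sec:per}
The two rules show that, modulo any power of $p$, the values of $L$ that we need are rational multiples of $L(g)$.

\begin{thm}\label{thm:per}
Suppose that $\Gamma$ has a $p$-splitting. Then $s_n(\Gamma)$ is ultimately periodic modulo $p^k$ for every $k\ge1$. Moreover, with $f$ as in \eqref{eq:f},
$$S(z)\equiv\frac{zf'(z)}{f(z)}\pmod p.$$
\end{thm}
\begin{proof}
Let $R\subset\Z[[w]]$ be the ring of quotients of integer polynomials whose denominator has constant term $1$. Let $\Lambda_2$ be the ring of series in $\Lambda$ in which the coefficient of each $x^a$ lies in $R$. It contains $\Lambda_1$ and is stable under each $\D_\xi$.

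By \eqref{eq:Fdeg} we can write $F_\xi(y)=\sum_\eta F_{\xi\eta}y_\eta$ with $F_{\xi\eta}\in w\Lambda_1$. The determinant of the matrix $I-(F_{\xi\eta})$ lies in $1+w\Lambda_1$. It is invertible both in $\Lambda$ and in $R[[x]]$, hence in $\Lambda_2$. So every $y_\xi$ is a $\Lambda_2$-linear combination of the elements $y_\eta-F_\eta(y)$. By Lemma~\ref{lem:wild}, $L(h)\in pL(\Lambda_2)$ whenever all terms of $h\in\Lambda_2$ are wild.

Applying Lemma~\ref{lem:tame} to the finitely many tame monomials, we obtain
$$L(\Lambda_2)\subset R\,L(g)+pL(\Lambda_2).$$
Iterating gives $L(\Lambda_2)\subset R\,L(g)+p^k\Z[[w]]$. In particular there are $r_0,r_1\in R$ with
$$1\equiv r_0L(g),\qquad S(w^\nu)\equiv r_1L(g)\pmod{p^k}.$$
Thus $S(w^\nu)\equiv r_1/r_0$, and the constant term of $r_0$ is a unit modulo $p^k$. The coefficients of this series eventually satisfy a monic linear recurrence over the finite ring $\Z/p^k$, so they are ultimately periodic. For $k=1$, Lemma~\ref{lem:tame} allows us to take $r_0\equiv f(z)$ and $r_1\equiv zf'(z)$.
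\end{proof}

\section{The power of $p$ in $s_n+\alpha_1^n+\dots+\alpha_d^n$}\label{sec:main}
The linear terms of the $F_\xi$ introduced denominators in the last proof. We show that they disappear under iteration, unless $\Gamma_p$ is virtually procyclic, that is, has an open procyclic subgroup. The argument resembles accessibility bounds for pro-$p$ groups; compare \cite{Wi}.

\begin{lem}\label{lem:nil}
Suppose that $\Gamma_p$ is not virtually procyclic. Let $T_{\xi\eta}\in\Z[w]$ be the coefficient of $Y_\eta$ in the linear part of $F_\xi$. Then the matrix $T$ is nilpotent modulo $p$.
\end{lem}
\begin{proof}
We first find a finite $p$-quotient $P=\Gamma/N$ such that the graph $N\backslash\T$ has a vertex of degree at least $3$. Suppose that there is none, and let a tilde denote the image in a finite $p$-quotient. For an amalgam the degrees are $[\tilde A:\tilde C]$ and $[\tilde B:\tilde C]$. So $\tilde C$ is normal, and the quotient by it is generated by two elements of order at most $2$. For an HNN extension both copies of $C$ have image $\tilde A$. So $\tilde C$ is normal with cyclic quotient. In either case every finite $p$-quotient has a cyclic subgroup of index at most $2|C|$. By compactness $\Gamma_p$ is virtually procyclic, a contradiction.

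Fix such a $P$, and now use the tilde for images in $P$. Since $\Gamma$ is transitive on unoriented edges, every edge of $\T$ has an end whose image in $N\backslash\T$ has degree at least $3$.

Let $\xi=[e_0,M_0,\chi_0]$. By \eqref{eq:F}, row $\xi$ of $T^j$ is a sum over sequences $(K_i,\chi_i)_{1\le i\le j}$ of the following kind. Let $v_i$ be the end of $e_{i-1}$. The group $K_i\le\Gamma_{v_i}$ satisfies $K_i\cap\Gamma_{e_{i-1}}=M_{i-1}$ and has exactly two orbits on the edges leaving $v_i$. We choose $e_i$ in the orbit not containing $\bar e_{i-1}$, independently of the characters, and put $M_i=K_i\cap\Gamma_{e_i}$. The character $\chi_i:K_i\to\Z/p$ agrees with $\chi_{i-1}$ on $M_{i-1}$. The weight of the sequence depends only on the $K_i$, and its column is $[e_j,M_j,\chi_j|_{M_j}]$.

Fix $K_1,\dots,K_j$ and form the amalgam of finite groups
$$\Pi=\tilde K_1*_{\tilde M_1}\tilde K_2*_{\tilde M_2}\cdots*_{\tilde M_{j-1}}\tilde K_j.$$
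It suffices to show that, for $j$ beyond a bound depending only on $|P|$ and $|C|$, there is a nonzero homomorphism $\Pi\to\Z/p$ vanishing on $\tilde M_0$ and $\tilde M_j$. Indeed, adding its multiples to $(\chi_1,\dots,\chi_j)$ divides the sequences into sets of size $p$ with the same weight and column.

Put
$$\delta_i=\frac1{2|\tilde M_{i-1}|}+\frac1{2|\tilde M_i|}-\frac1{|\tilde K_i|}\ge0.$$
Then $\delta_i\ge1/(2|P|)$ unless $\tilde M_{i-1}=\tilde K_i=\tilde M_i$. In that case each of the two $K_i$-orbits of edges leaving $v_i$ lies in a single $N$-orbit, so the image of $v_i$ has degree at most $2$. This cannot happen for two consecutive $i$. Hence
$$\delta:=\sum_{i=1}^{j-1}\frac1{|\tilde M_i|}-\sum_{i=1}^j\frac1{|\tilde K_i|}\ \ge\ \sum_{i=1}^j\delta_i-1\ \ge\ \frac{\lfloor j/2\rfloor}{2|P|}-1.$$
The natural map $\Pi\to P$ is injective on each $\tilde K_i$. So its kernel $\Phi$ is free, of rank $1+[\Pi:\Phi]\delta$; see \cite[II.2.6]{Se}. Let $d_0=\dim\Hom(\Pi,\Z/p)$. The finite $p$-group $\Pi/[\Phi,\Phi]\Phi^p$ is generated by $d_0$ elements. By Schreier's bound the image of $\Phi$ in it is generated by $d_0[\Pi:\Phi]$ elements. Therefore $d_0>\delta$. Vanishing on $\tilde M_0$ and $\tilde M_j$ imposes at most $2|C|$ linear conditions, and $\delta>2|C|$ for large $j$.
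\end{proof}

A series in $\Z_p[[w]]$ is \emph{overconvergent} if its radius of convergence exceeds $1$. Equivalently, the valuation of its $m$th coefficient grows at least linearly in $m$. The next proof is a reduction with growth estimates in the manner of Dwork \cite{Dw}.

\begin{lem}\label{lem:over}
Suppose that $\Gamma_p$ is not virtually procyclic. For every $h\in\Lambda_1$ there is an overconvergent series $u$ with $L(h)=uL(g)$.
\end{lem}
\begin{proof}
Let $F^{(j)}$ be the $j$th iterate of the substitution $Y\mapsto F(Y)$. By Lemma~\ref{lem:nil} some iterate has no linear term modulo $p$. Iterating further, we find $j$ such that all terms of degree at most $p$ in $F^{(j)}$ have coefficients divisible by $p$. We have
$$Y-F^{(j)}(Y)=\sum_{i=0}^{j-1}\big(F^{(i)}(Y)-F^{(i)}(F(Y))\big).$$
Expand each difference by changing one variable at a time, and put $Y=y$. This gives
$$y_\xi=G_\xi+pG'_\xi+\sum_\eta(y_\eta-F_\eta(y))\,G_{\xi\eta},$$
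where every term of $G_\xi$ is wild, is divisible by $w$, and has degree greater than $p$ in $x$. By \eqref{eq:Fdeg}, the series $G_\xi$, $G'_\xi$ and $G_{\xi\eta}$ lie in $\Lambda_1$.

For each monomial $x^a$ we now choose $r_a\in\Z[w]$ and $h_a\in\Lambda_1$ with
\begin{equation}\label{eq:step}
L(x^a)=r_aL(g)+L(h_a).
\end{equation}
If $x^a$ is tame, we take them from Lemma~\ref{lem:tame}. If $x^a=y_\xi x^{a'}$ is wild, Lemma~\ref{lem:wild} allows us to take
$$r_a=0,\qquad h_a=G_\xi x^{a'}+pG'_\xi x^{a'}+p\sum_\eta\D_\eta(G_{\xi\eta}x^{a'}).$$
Only finitely many fixed elements of $\Lambda_1$ enter these choices. So there is a constant $\kappa_0$, independent of $a$, such that every nonzero term $\gamma w^mx^b$ of $h_a$ has the following properties.
\begin{itemize}
\item If $x^a$ is tame, then $m\le\kappa_0(|b|+1)$. If also $p\nmid\gamma$, then $x^b$ is wild.
\item If $x^a$ is wild, then $|b|\ge|a|-2p$ and $m\le\kappa_0(|b|-|a|+2p+1)$. If also $p\nmid\gamma$, then $x^b$ is wild, $|b|>|a|$ and $m\ge1$.
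\end{itemize}

Let $\|b\|=|b|$ if $x^b$ is wild, and $\|b\|=0$ if it is tame. Let $b_0$ be the largest degree of a tame monomial, and put $\ell=b_0+2p+1$. For a term as above let $\Delta=\ell\ord_p(\gamma)+\|b\|-\|a\|$. If $p\mid\gamma$, then $\Delta\ge|b|+1$ for tame $x^a$, and $\Delta\ge|b|-|a|+2p+1$ for wild $x^a$. If $p\nmid\gamma$, then $\Delta$ equals $|b|$ and $|b|-|a|$ respectively. In all cases
\begin{equation}\label{eq:gain}
\Delta\ge1\quad\text{and}\quad m\le(2p+2)\kappa_0\Delta.
\end{equation}

Extend $x^a\mapsto r_a$ and $x^a\mapsto h_a$ to $w$-adically continuous $\Z[[w]]$-linear maps $r:\Lambda\to\Z[[w]]$ and $\rho:\Lambda\to\Lambda$. By the two properties above, $\rho^2\Lambda\subset(p,w)\Lambda$. Iterating \eqref{eq:step} therefore gives $L(h)=uL(g)$, where
$$u=\sum_{i\ge0}r(\rho^ih)$$
converges $(p,w)$-adically in $\Z_p[[w]]$. Since $h\in\Lambda_1$, we can choose $\kappa\ge(2p+2)\kappa_0$ such that all terms $\gamma w^mx^b$ of $h$ satisfy
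$$m\le\kappa\big(\ell\ord_p(\gamma)+\|b\|+1\big).$$
By \eqref{eq:gain} the same holds for every $\rho^ih$. The map $r$ vanishes on wild monomials. So each term $\gamma w^m$ of $u$ satisfies $m\le\kappa(\ell\ord_p(\gamma)+1)+\max_a\deg r_a$, and $u$ is overconvergent.
\end{proof}

We are ready for the main theorem.

\begin{thm}\label{thm:main}
Suppose that $\Gamma$ has a $p$-splitting and that $\Gamma_p$ is not virtually procyclic. Let $d$ be the degree of $f$ modulo $p$. Then there are a polynomial
$$\prod_{i=1}^d(1-\alpha_iz)\in\Z_p[z],$$
congruent to $f$ modulo $p$, and a constant $c>0$ such that, for all large $n$,
$$\ord_p\big(s_n(\Gamma)+\alpha_1^n+\dots+\alpha_d^n\big)\ge cn.$$
In particular the $\alpha_i$ are units, and $d\le p-1$ if $C=1$.
\end{thm}
\begin{proof}
Let $\theta=w\,\partial/\partial w$. By Lemma~\ref{lem:over} there are overconvergent series $\varphi$ and $u$ with
$$1=\varphi L(g),\qquad L(\theta g+g\,\theta\log\Psi)=uL(g).$$
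The proof of Theorem~\ref{thm:per} shows that $\varphi\equiv f(w^\nu)\pmod p$. Multiplying the two equations by $\br\Psi=H(w^\nu)$ gives $H(w^\nu)=\varphi\br{\Psi g}$ and $\theta\br{\Psi g}=u\br{\Psi g}$. Taking logarithmic derivatives, we get
$$\nu S(w^\nu)=\frac{\theta\varphi}{\varphi}+u.$$

By the Weierstrass preparation theorem, $\varphi=\varphi_0\varphi_1$. Here $\varphi_0\in\Z_p[w]$ has degree $\nu d$ and constant term $1$, and is congruent to $f(w^\nu)$ modulo $p$, so its roots are units. The series $\varphi_1$ converges and has no zero on some closed disc of radius greater than $1$. Hence
\begin{equation}\label{eq:mero}
\nu S(w^\nu)-\theta\varphi_0/\varphi_0\quad\text{is overconvergent.}
\end{equation}
Suppose that $\nu=2$. Comparing \eqref{eq:mero} at $w$ and at $-w$, we see that the logarithmic derivative of $\varphi_0(w)/\varphi_0(-w)$ has no pole of absolute value $1$. So $\varphi_0$ is even. In both cases we can write $\varphi_0=\prod_{i=1}^d(1-\alpha_iw^\nu)$. The coefficient of $w^{\nu n}$ in \eqref{eq:mero} is then $\nu(s_n(\Gamma)+\alpha_1^n+\dots+\alpha_d^n)$.
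\end{proof}

The hypothesis on $\Gamma_p$ cannot be dropped. We have $s_n(\Z)=1$ for all $n$, whereas the conclusion implies that $s_{n!}(\Gamma)$ tends to $-d$ in $\Z_p$.

\begin{cor}
Let $\Gamma$ be a finitely generated residually $p$ group with infinitely many ends. Then $\Gamma$ satisfies the hypotheses of Theorem~\ref{thm:main}, so \eqref{eq:main} holds.
\end{cor}
\begin{proof}
By Stallings' theorem \cite{Sta}, $\Gamma$ is an HNN extension over a finite group, or an amalgam $A*_CB$ with $C$ finite and $A\ne C\ne B$. The factors are finitely generated. In the second case there is a finite $p$-quotient in which the image of $C$ is properly contained in the images of $A$ and $B$. A proper subgroup of a finite $p$-group lies in a normal subgroup of index $p$, so we have a $p$-splitting. Finally, $\Gamma$ embeds in $\Gamma_p$ and contains a nonabelian free group. So $\Gamma_p$ is not virtually procyclic.
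\end{proof}

\section{Free products and virtually free groups}\label{sec:vf}
We turn to the converse of Theorem~\ref{thm:per}. A group is \emph{$p$-perfect} if it has no quotient of order $p$. For a finitely generated group $\Gamma$, let $\sigma_\Gamma(z)=\sum_Kz^{[\Gamma:K]}$, summed over the $p$-perfect subgroups $K$ of finite index. The first lemma uses the classical double count behind Frobenius' theorem on the number of $p$-subgroups. Related congruences appear in \cite{CM}.

\begin{lem}\label{lem:perfect}
We have $\sigma_\Gamma(z)\equiv\sum_{n\ge1}\big(s_n(\Gamma)-s_{pn}(\Gamma)\big)z^n\pmod p$.
\end{lem}
\begin{proof}
Count the pairs $(M,K)$ in which $K$ has index $n$ in $\Gamma$ and $M$ is normal of index $p$ in $K$. A given $K$ lies in $(|\Hom(K,\Z/p)|-1)/(p-1)$ pairs. This number is $0$ if $K$ is $p$-perfect and is $1$ modulo $p$ otherwise.

A given $M$ of index $pn$ lies in as many pairs as $N_\Gamma(M)/M$ has subgroups of order $p$. This number is $1$ modulo $p$ if $p$ divides $|N_\Gamma(M)/M|$. Otherwise it is $0$, and then the number $pn/|N_\Gamma(M)/M|$ of conjugates of $M$ is divisible by $p$. So the number of pairs is congruent to $s_{pn}(\Gamma)$.
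\end{proof}

\begin{lem}\label{lem:tree}
Let $\Gamma=G_1*\dots*G_r$ with each $G_i$ finitely generated. There are $u_1,\dots,u_r\in z\Z[[z]]$ such that
$$\sigma_\Gamma=\sigma_{G_1}(u_1)=\dots=\sigma_{G_r}(u_r),\qquad u_1\cdots u_r=z\,\sigma_\Gamma^{\,r-1}.$$
\end{lem}
\begin{proof}
For a subgroup $K$ of finite index, form the bipartite graph joining each point of $\Gamma/K$ to its $G_i$-orbit for every $i$. By the Kurosh theorem \cite[I.5.5]{Se}, $K$ is the free product of the fundamental group of this graph and one point stabilizer from each $G_i$-orbit. So $K$ is $p$-perfect if and only if the graph is a tree and all these stabilizers are $p$-perfect.

Root such a tree at the base point. Let $b_i$ be the generating function of the possible branches through the $G_i$-orbit of the root, where $z$ marks the points other than the root. Then $\sigma_\Gamma=zb_1\cdots b_r$. Put $u_i=z\prod_{j\ne i}b_j$. A branch consists of a pointed $G_i$-orbit with $p$-perfect stabilizer, with one branch for each $j\ne i$ attached at each of its other points. A pointed orbit has no nontrivial automorphism, so $b_i=\sigma_{G_i}(u_i)/u_i$. Both identities follow.
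\end{proof}

\begin{prop}\label{prop:non}
Let $\Gamma=G_1*\dots*G_r$ have finite pro-$p$ completion. Suppose that each $G_i$ is finitely generated and that $s_n(G_i)$ is ultimately periodic modulo $p$. Put $d_i=|G_i|$ if $G_i$ is finite, and $d_i=1$ otherwise. If $\sum_i(1-1/d_i)>1$, then $s_n(\Gamma)$ is not ultimately periodic modulo $p$.
\end{prop}
\begin{proof}
We work in $\F_p[[z]]$ and write $\sigma=\sigma_\Gamma$. The kernel of $\Gamma\to\Gamma_p$ has finite index, is $p$-perfect, and contains every $p$-perfect subgroup. So the lowest coefficient of $\sigma$ is $1$. As $\sigma(0)=0$, the series $\sigma$ is not constant.

Suppose that $s_n(\Gamma)$ is ultimately periodic modulo $p$. By Lemma~\ref{lem:perfect}, $\sigma$ and all the $\sigma_{G_i}$ are rational functions. By Lemma~\ref{lem:tree} the $u_i$ are nonzero and algebraic over $\F_p(z)$. Choose a place of $\F_p(z)$ at which $\sigma$ has a pole, and extend it to a valuation $v$ of $\F_p(z,u_1,\dots,u_r)$. Thus $v(\sigma)<0$.

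We claim that $v(u_i)\ge v(\sigma)/d_i$. This is clear if $v(u_i)\ge0$. Otherwise $v(\sigma)=m_iv(u_i)$, where $m_i\ge1$ is the order of the pole of $\sigma_{G_i}$ at infinity. If $G_i$ is finite, then $m_i=|G_i|$, because the trivial subgroup is $p$-perfect. So $m_i\ge d_i$, which proves the claim. Now Lemma~\ref{lem:tree} gives
$$v(z)=\sum_iv(u_i)-(r-1)v(\sigma)\ \ge\ -v(\sigma)\Big(\sum_i\Big(1-\frac1{d_i}\Big)-1\Big)>0.$$
Hence the chosen place is $z=0$. But $\sigma$ is a power series and has no pole there.
\end{proof}

The excluded groups in the next theorem are ultimately periodic for every modulus. Indeed $s_n(C_2*C_2)$ is $n$ for odd $n$ and $n+1$ for even $n$.

\begin{thm}\label{thm:class}
Let $\Gamma$ be the free product of nontrivial finite groups $G_1,\dots,G_r$ and a free group of finite rank $e$. Suppose that $\Gamma$ is neither finite nor $C_2*C_2$. For $m\ge2$ the following are equivalent.
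\begin{enumerate}
\item The sequence $s_n(\Gamma)$ is ultimately periodic modulo $m$.
\item The group $\Gamma_p$ is infinite for every prime $p\mid m$.
\item Either $e\ge1$, or for every prime $p\mid m$ at least two of the $G_i$ have a quotient of order $p$.
\end{enumerate}
\end{thm}
\begin{proof}
If (3) holds, then $\Gamma$ has a $p$-splitting with $C=1$ for each $p\mid m$. So (1) follows from Theorem~\ref{thm:per} and the Chinese remainder theorem. If $\Gamma_p$ is finite, then $e=0$, and our assumption gives $\sum_i(1-1/|G_i|)>1$. So (1) implies (2) by Proposition~\ref{prop:non}. Finally, if $e=0$ and all factors except possibly $G_i$ are $p$-perfect, then $\Gamma_p$ is a quotient of $G_i$. So (2) implies (3).
\end{proof}

For instance, let $a\ge2$ and $b\ge3$. Then $s_n(C_a*C_b)$ is ultimately periodic modulo $m$ exactly when every prime factor of $m$ divides $\gcd(a,b)$. For the modular group $C_2*C_3$ there is no such $m\ge2$.

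\begin{thm}\label{thm:vf}
Let $\Gamma$ be a finitely generated virtually free group. The following are equivalent.
\begin{enumerate}
\item The group $\Gamma_p$ is infinite.
\item The group $\Gamma$ has a $p$-splitting.
\item The sequence $\{s_n(\Gamma)\bmod p\}_{n\ge1}$ is periodic, with a period prime to $p$.
\item For every finitely generated group $G$ and every $k$, the sequence $s_n(\Gamma*G)$ is ultimately periodic modulo $p^k$.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite{KPS}, $\Gamma$ is the fundamental group of a finite graph of finite groups. Suppose that (2) fails. Then the graph is a tree. Each edge splits $\Gamma$ as an amalgam, and one of its two sides has no homomorphism onto $\Z/p$ vanishing on the edge group. In every finite $p$-quotient of $\Gamma$, this side has the same image as the edge group. Orient each edge away from such a side. Some vertex has no outgoing edge, and its group maps onto every finite $p$-quotient of $\Gamma$. Thus (1) implies (2).

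Assume (2). By Theorem~\ref{thm:per}, $-s_n(\Gamma)$ modulo $p$ is the sum of the $n$th powers of the reciprocal roots of $f$ modulo $p$. This gives (3). Replacing $A$ by $A*G$ gives a $p$-splitting of $\Gamma*G$, so (4) holds too.

Now assume that $\Gamma_p$ is finite. For large $j$ no subgroup of index $p^j$ is normal, so the number of its conjugates is a multiple of $p$. Hence $s_{p^j}(\Gamma)\equiv0\not\equiv s_1(\Gamma)\pmod p$. Since $p^j\equiv1$ for infinitely many $j$ modulo any integer prime to $p$, statement (3) fails. If (4) holds for $G=1$, then it fails for $G=C_q*C_q$ by Proposition~\ref{prop:non}, where $q\ne p$ is an odd prime.
\end{proof}

One case is left open. If $\Gamma$ is virtually free with $\Gamma_p$ finite, and is not a free product of finite groups, we do not decide in general whether $s_n(\Gamma)$ itself is ultimately periodic modulo $p$.

\section{The smallest period of $s_n\bmod p^k$}\label{sec:period}
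The periods can be read off from the roots of $f$ and from the $\alpha_i$.

\begin{thm}\label{thm:period}
Suppose that $\Gamma$ has a $p$-splitting.
\begin{enumerate}
\item The smallest period of $\{s_n(\Gamma)\bmod p\}_{n\ge1}$ is the least common multiple of the orders of those roots of $f$ in $\overline{\F}_p^{\,\times}$ whose multiplicity is prime to $p$.
\item Suppose that $\Gamma_p$ is not virtually procyclic. There is a constant $\kappa$ such that $\{s_n(\Gamma)\bmod p^k\}_{n\ge\kappa k}$ is periodic for every $k$. If $f$ has no repeated root modulo $p$, its smallest period is the least $N\ge1$ with $\alpha_i^N\equiv1\pmod{p^k}$ for all $i$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\beta$ run over the distinct reciprocal roots of $f$ modulo $p$, with multiplicities $m_\beta$. By Theorem~\ref{thm:per}, $N$ is a period modulo $p$ if and only if $\sum_\beta m_\beta(\beta^N-1)\beta^n=0$ for all $n\ge1$. By Vandermonde's determinant this means that $m_\beta(\beta^N-1)=0$ for each $\beta$. This proves (1).

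By Theorem~\ref{thm:main}, $s_n(\Gamma)\equiv-\sum_i\alpha_i^n\pmod{p^k}$ for $n\ge\kappa k$, with a suitable $\kappa$. The power sums satisfy a linear recurrence over $\Z_p$ whose first and last coefficients are units, so they are periodic modulo $p^k$. If $f$ has no repeated root modulo $p$, then the Vandermonde determinant of the $\alpha_i$ is a unit, and we conclude as in (1).
\end{proof}

For $p=2$ and $C=1$ we have $f=1+z$, and a single $2$-adic integer governs the sequence.

\begin{cor}
Let $A$ and $B$ be finitely generated groups having quotients of order $2$ and $4$ respectively. Then every $s_n(A*B)$ is odd, and there are an odd $\alpha\in\Z_2$ and $c>0$ such that
$$\ord_2\big(s_n(A*B)+\alpha^n\big)\ge cn$$
for all large $n$. The smallest ultimate period of $s_n(A*B)$ modulo $2^k$ is the order of $\alpha$ in $(\Z/2^k)^\times$.
\end{cor}
\begin{proof}
The group $A*B$ maps onto $C_2*Q$ with $|Q|=4$. The kernel of $C_2*Q\to C_2\times Q$ is free of rank $3$. So the pro-$2$ completion of $A*B$ is not virtually procyclic, and Theorems~\ref{thm:per}, \ref{thm:main} and \ref{thm:period} apply.
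\end{proof}

\begin{example}
The corollary covers the Hecke groups $C_2*C_q$ with $4\mid q$. It also covers $C_2*C_2*C_2$, for which $h_n$ is the cube of the number of involutions and the coefficients of $H$ are $2$-adically unbounded. For this group \eqref{eq:HS} gives
$$s_1,\dots,s_8=1,\ 7,\ 21,\ 107,\ 425,\ 2143,\ 9849,\ 51247.$$
The residues modulo $16$ are $1,7,5,11,9,15,9,15$. The last four agree with $-7^n$, which suggests that $\alpha\equiv7\pmod{16}$.
\end{example}

\end{document}
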